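# Top Trading Cycles in Multi-Object Reallocation without Marginality or Balancedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents own several indivisible objects each and exchange them without money. Coreno and Feng characterize the generalized Top Trading Cycles rule (TTC) in this model with the help of auxiliary requirements: balancedness and the worst-endowment lower bound under lexicographic preferences, and marginality under responsive preferences. We replace all three by weak forms of strategy-proofness. Our main result is that, on the responsive domain, TTC is the only rule, marginal or not, that satisfies pair efficiency, individual rationality, truncation-proofness, and extension-proofness. With the worst-endowment lower bound in place of individual rationality, the same characterization also holds on the additive and lexicographic domains. On the lexicographic domain, we further characterize TTC by individual-good efficiency, individual rationality, truncation-proofness, and immunity to costless withholding. These properties follow from the axioms of Coreno and Feng's main theorem, which is thereby strengthened.

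**Keywords:** Top Trading Cycles; multi-object exchange; responsive preferences; pair efficiency; truncation-proofness; extension-proofness.

**JEL Classification:** C78; D47; D71.

## 1 Introduction

In the housing market of Shapley and Scarf (1974), every agent owns one object, and TTC is the only rule that is Pareto efficient, individually rational, and strategy-proof (Ma, 1994). When an agent may own several objects, no rule has all three properties (Sönmez, 1999; Todo et al., 2014). One would then like to know whether TTC can be singled out by relaxing these properties, without imposing anything of a different kind.

Coreno and Feng (2024), henceforth CF, come closest to an answer. They relax Pareto efficiency to individual-good efficiency, and strategy-proofness to truncation-proofness. Under lexicographic preferences, they obtain TTC after adding *balancedness* and the *worst-endowment lower bound*. Under responsive preferences, they obtain TTC among *marginal* rules, which ignore all information other than rankings of single objects. None of these three additions relaxes one of Ma's properties, and CF show by example that they cannot simply be deleted.

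This paper characterizes TTC using relaxations of Ma's properties alone. The main result (Theorem 3) is:

> On the responsive domain, a rule satisfies pair efficiency, individual rationality, truncation-proofness, and extension-proofness if and only if it is TTC.

The rule may use everything agents report about bundles, and it may change the number of objects they hold. Marginality, balancedness, and the worst-endowment lower bound are all conclusions.

Pair efficiency excludes only swaps of one object for another between two agents. Extension-proofness is the counterpart of truncation-proofness: an agent cannot gain by reporting her list of acceptable objects truthfully and then continuing it in some other way.

Theorem 2 gives the same characterization with the worst-endowment lower bound in place of individual rationality. It also covers the additive and lexicographic domains.

Theorem 1 concerns lexicographic preferences. It replaces balancedness and the worst-endowment lower bound by individual rationality and one incentive property: an agent cannot keep more of her endowment without giving up an acceptable object. The axioms of CF imply ours, so Theorem 1 contains their Theorems 1 and 2.

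Section 2 sets out the model. Sections 3 and 4 treat lexicographic and responsive preferences, and Section 5 discusses earlier work. Proofs and examples are in the appendices.

## 2 Model

There is a set $N=\{1,\dots,n\}$ of agents, with $n\ge2$, and a finite set $O$ of objects. An *allocation* $\mu=(\mu_i)_{i\in N}$ partitions $O$ into nonempty bundles. The *endowment* $\omega$ is a fixed allocation. For agent $i$, the objects in $\omega_i$ are *own* and the others are *foreign*. A bundle $X$ is *balanced* for $i$ if $|X|=|\omega_i|$.

Agent $i$ has a strict preference $P_i$ over bundles, with associated weak relation $R_i$. Its restriction to single objects is her *ranking*. A *rule* $\varphi$ assigns an allocation to each preference profile in a product domain. It is *marginal* if it depends only on the rankings.

The following terms refer to a given ranking of agent $i$.

- A *segment* is an initial part of the ranking, possibly empty. It is *proper* if it omits some own object.
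- An object is *acceptable* if it is ranked weakly above the worst own object. A bundle is acceptable if all its objects are.
- The number of acceptable foreign objects is $\ell_i$. If $\ell_i>0$, the worst of them is $z_i$.
- The *head* is the segment ending with $z_i$, and is empty if $\ell_i=0$. The *tail* is the set of own objects outside the head.

### 2.1 Preference domains

Given a ranking, write $X>Y$ if the best object in $X\triangle Y$ belongs to $X$. A preference is *lexicographic* if it coincides with $>$. It is *responsive* if replacing an object in a bundle by a better one always improves the bundle. The corresponding domains are $\mathcal L\subseteq\mathcal R$. As in CF, responsive preferences need not be monotonic.

Bundle $X$ *dominates* $Y$ if $|X|=|Y|$ and $|X\cap H|\ge|Y\cap H|$ for every segment $H$. In that case $X$ is reached from $Y$ by improving replacements, so $X\,R_i\,Y$ for every responsive preference with this ranking.

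A *grading* is a map $f$ from bundles to a linearly ordered set that never falls when an object is replaced by a better one. The preference *graded by* $f$ compares bundles by $f$ and breaks ties by $>$. It is responsive and has the given ranking.

A *threshold preference* is graded by $|X\cap H|$ for some segment $H$. It is represented by the positive additive utilities $\mathbf 1_H(x)+2^{-\operatorname{rank}(x)}$. A subdomain of $\mathcal R$ is *rich* if it allows every agent every threshold preference, for every ranking. The responsive, monotonic responsive, and additive domains are rich.

### 2.2 Properties of allocations and rules

A rule satisfies one of the following properties if all the allocations it selects do.

- *Balancedness* (BAL): every assignment is balanced.
- *Individual rationality* (IR): $\mu_i\,R_i\,\omega_i$ for every $i$.
- *Worst-endowment lower bound* (WELB): every assignment is acceptable.
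- *Individual-good efficiency* (IGE): no group of agents can pass one object each around a cycle so that each receives a better object than she gives.
- *Pair efficiency* (PAIR): no such cycle consists of two agents.

Pareto efficiency implies IGE, which implies PAIR.

*Strategy-proofness* (SP) requires $\varphi_i(P)\,R_i\,\varphi_i(P'_i,P_{-i})$ for all $P$, $i$, and $P'_i$. We impose this inequality only for particular reports.

**Definition 1.** A preference $P'_i$ is

- a *truncation* of $P_i$ at $x$ if its ranking results from moving to the bottom all foreign objects ranked weakly below $x$, keeping their order;
- a *drop strategy* for $P_i$ if its ranking results from moving one foreign object to the bottom;
- an *extension* of $P_i$ if its ranking begins with the head of $P_i$, in the same order.

A rule satisfies *truncation-proofness* (TP), *drop strategy-proofness* (DSP), or *extension-proofness* (EP) if no report of the corresponding kind is ever profitable.

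TP and DSP are the properties used by CF. Note that two preferences with the same ranking are extensions of each other.

An agent *withholds* a set of own objects by moving it to the top of her ranking, keeping its order.

**Definition 2.** A rule on $\mathcal L$ satisfies *no costless withholding* (NCW) if an agent whose truthful assignment is $X$ can never, by withholding, obtain a bundle that contains all acceptable objects of $X$ together with an object of $\omega_i\setminus X$.

Such a bundle is lexicographically better than $X$, so SP implies NCW. BAL and WELB together also imply NCW, since the bundle would then strictly contain $X$.

### 2.3 Top Trading Cycles

At each step of the TTC algorithm, every agent who still owns an unassigned object points to her best unassigned object. Every unassigned object points to its owner. All cycles
$$(o_1,i_1,o_2,\dots,o_k,i_k,o_{k+1}=o_1)$$
are *executed*: agent $i_r$ gives $o_r$ and receives $o_{r+1}$. A cycle with $k=1$ is a *loop*. The final allocation is denoted $T(P)$.

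Suppose $\ell_i>0$. If $z_i\in T_i(P)$, let $e_i$ be the object that $i$ gives for $z_i$. Define
$$T_i^-(P)=\begin{cases}(T_i(P)\setminus\{z_i\})\cup\{e_i\}&\text{if }z_i\in T_i(P),\\ T_i(P)&\text{otherwise.}\end{cases}$$
This bundle agrees with $T_i(P)$ on the objects above $z_i$.

A preference *shortens* $P_i$ if its acceptable objects are those of $P_i$ other than $z_i$, in the same order. Truncations at $z_i$ shorten $P_i$, and $P_i$ is an extension of every preference that shortens it.

**Lemma 1.**

(i) *If $x\in T_i(P)$ and $i$ ranks $y$ above $x$, then $y$ is assigned at an earlier step than $x$.*

(ii) *Executing cycles one at a time, in any order, yields $T(P)$.*

(iii) *Changing $i$'s ranking below a segment $H$ affects no step at which an object of $H$ remains. In particular, it does not affect $T_i(P)\cap H$.*

(iv) *If $P_i$ is shortened, all pointers are unchanged until the first step, if any, at which $i$ would have pointed to $z_i$. At that step she points to an own object. Her new bundle is $T_i^-(P)$.*

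**Proposition 1.** *TTC satisfies BAL, WELB, IR, IGE, TP, and EP on $\mathcal R$. On $\mathcal L$ it also satisfies DSP and NCW.*

## 3 Lexicographic preferences

Theorems 1 and 2 of CF state that, on $\mathcal L$, TTC is the only rule satisfying IGE, BAL, WELB, and either TP or DSP. Our first result dispenses with BAL and WELB.

**Theorem 1.** *For a rule $\varphi$ on the lexicographic domain, the following are equivalent:*

(a) *$\varphi$ is TTC;*

(b) *$\varphi$ satisfies IGE, IR, NCW, and either TP or DSP;*

(c) *$\varphi$ satisfies PAIR, IR, NCW, TP, and EP.*

The axioms of CF imply (b) directly. We have seen that BAL and WELB imply NCW. They also ensure that an agent who truncates at her top object receives $\omega_i$, so TP gives IR. Finally, DSP and WELB imply TP (CF, Lemma 2).

Conversely, IR, NCW, and TP do not imply BAL or WELB. For instance, Gale's algorithm applied to whole endowments satisfies IR and SP, and violates both.

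The proof rests on one observation. IR protects the own objects that an agent ranks first, and NCW carries this protection over to every later step of the algorithm. Example 2 shows that NCW cannot be omitted.

Every property in (c) is implied by Pareto efficiency, IR, or SP. We therefore recover the known impossibility, with pair efficiency only.

**Corollary 1.** *If some agent owns at least two objects, no rule on $\mathcal L$ satisfies PAIR, IR, and SP.*

*Proof.* Such a rule would be TTC. Let agent 1 own $a,b$ and agent 2 own $c$, and let every other object be ranked by its owner above all foreign objects and above $a,b,c$. Let agent 1 next rank $c,a,b$ and agent 2 next rank $a,b,c$. Among these three objects, agent 1 receives $b$ and $c$. By withholding $a$, she receives $a$ and $c$, which she prefers. ∎

## 4 Responsive preferences

Theorems 3 and 4 of CF state that TTC is the only *marginal* rule on $\mathcal R$ satisfying IGE, TP, and either WELB or IR. A non-marginal rule can do more than TTC, because it can arrange package deals in which an agent gives up a very good and a very bad object for two intermediate ones. Their Example 10 uses such a deal to satisfy IGE, TP, WELB, and IR.

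The next two theorems show that EP excludes every deal of this kind. It also allows IGE to be weakened to PAIR.

**Theorem 2.** *On the lexicographic domain, and on every rich domain, a rule satisfies PAIR, WELB, TP, and EP if and only if it is TTC.*

The proof considers a counterexample with shortest lists of acceptable objects. There, no agent loses an object of her tail that TTC lets her keep. The rule can then differ from TTC only by leaving some cycles unexecuted, and pair efficiency rules this out.

IR is harder to use than WELB, because it lets an agent take an unacceptable object as part of a package. Nevertheless, it suffices.

**Theorem 3.** *On the responsive domain, a rule satisfies PAIR, IR, TP, and EP if and only if it is TTC.*

The idea is as follows. If some agent gains relative to TTC, we trace her gain to a second agent who has accepted a package deal. The first agent keeps her gain however she continues her list, so the second must keep accepting a deal. Yet the continuation can change what TTC would give the second agent. For suitably chosen preferences, such a change makes her refuse every deal.

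Table 1 shows that the properties in each of Theorems 2 and 3 are independent. The rules are described in Appendix B.

**Table 1.** Properties of selected rules on $\mathcal R$

| Rule | PAIR | IR | WELB | TP | EP |
|---|:-:|:-:|:-:|:-:|:-:|
| TTC | ✓ | ✓ | ✓ | ✓ | ✓ |
| No trade | | ✓ | ✓ | ✓ | ✓ |
| Balanced serial dictatorship | ✓ | | | ✓ | ✓ |
| CF, Example 7 | ✓ | ✓ | ✓ | | ✓ |
| CF, Example 10 | ✓ | ✓ | ✓ | ✓ | |

## 5 Related literature and discussion

For housing markets, Ekici (2024) weakens Pareto efficiency in Ma's theorem to pair efficiency, and Ekici and Sethuraman (2024) give a short proof. Chen et al. (2025) further replace SP by an invariance condition similar in spirit to TP and EP together. TP alone does not suffice with pair efficiency (Coreno and Feng, 2025). Ekici and Yenmez (2026) replace efficiency by a condition on blocking pairs. Our contribution concerns agents who own several objects, and we claim nothing new for housing markets.

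In the multi-object model, Altuntaş et al. (2023) characterize TTC on $\mathcal L$ by Pareto efficiency, a form of DSP, and the requirement that each assignment dominate the endowment. CF weaken the last requirement to BAL and WELB, and Theorem 1 weakens it again. Theorems 2 and 3 stand in a different relation to the results of CF. Marginality does not imply EP, so these theorems exchange a restriction on the rule's information for an incentive property, while weakening efficiency.

Several ideas are borrowed.

- Arguing from a counterexample with shortest lists is due to Sethuraman (2016), and arguing from the first unexecuted cycle follows Ekici (2024). CF combine the two.
- Lemma 2 below adapts the housing-market arguments for pair efficiency cited above.
- Postponing the cycles of one agent is a device of Gonczarowski et al. (2023), also used by CF.
- Coreno and Balbuzanov (2022) pair truncation-proofness with a version of extension-proofness in their study of draft rules.
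- NCW is a preference-reporting relative of the endowment manipulations studied by Atlamaz and Klaus (2007).

The proof of Theorem 3 uses responsive preferences that are neither additive nor monotonic. We do not know whether IR can replace WELB in Theorem 2 on the additive domain. On the lexicographic domain it cannot (Example 2).

## Appendix A. Proofs

Call $P$ a *conflict profile* if $\varphi(P)\ne T(P)$. In each theorem, Proposition 1 shows that TTC has the stated properties, so we prove uniqueness only.

### A.1 Proofs of Lemma 1 and Proposition 1

*Proof of Lemma 1.* Parts (i) and (iii) hold because agents point to their best remaining objects.

For (ii), two distinct cycles are disjoint, and each remains a cycle after the other is executed. Induction on the number of remaining objects gives the claim.

For (iv), let $W$ be the set of $i$'s own objects remaining when she first points to $z_i$. With the shortened preference she keeps $W$. With the original one she keeps $W$, except that she may exchange one of its objects for $z_i$. If she never points to $z_i$, nothing changes. ∎

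*Proof of Proposition 1.* All properties other than EP and NCW are in CF (Facts 1–3 and Proposition 1), with DSP due to Altuntaş et al. (2023). NCW follows from BAL and WELB.

For EP, the truthful report and the extension produce the same steps until the head is exhausted. Let $W$ be the set of $i$'s own objects then remaining. Under the truthful report she keeps $W$. Under the extension she receives $|W|$ further objects, each of which is in $W$ or truly unacceptable. Her truthful bundle therefore dominates the other. ∎

### A.2 Unexecuted cycles

**Lemma 2.** *Consider a cycle $(o_1,i_1,\dots,o_k,i_k,o_1)$ with $k\ge2$. Suppose $i_1$ ranks $o_2,o_3,\dots,o_k,o_1$ in this order, and each $i_r$ with $r\ge2$ ranks $o_{r+1}$ above $o_r$. No pair efficient allocation gives $i_1$ one of $o_3,\dots,o_k,o_1$ and gives each $i_r$ with $r\ge2$ one of $o_r,o_{r+1}$.*

*Proof.* Agent $i_1$ holds $o_{r+1}$ for some $r\in\{2,\dots,k\}$. Then $i_r$ holds $o_r$, and both gain by swapping these objects. ∎

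We apply the lemma to cycles that arise in the algorithm and satisfy $z_{i_1}=o_2$. The objects $o_3,\dots,o_k$ are then unacceptable to $i_1$. Her *expanded ranking* moves them, in this order, to just below $o_2$.

A preference with the expanded ranking is an extension of her original one and meets the hypothesis of Lemma 2. It changes no pointer up to and including the execution of the cycle. Its truncations at $o_2$ shorten her original preference.

### A.3 Proof of Theorem 1

Let $\varphi$ satisfy (b) or (c). A *run* at $P$ is a sequence of cycles, each of which is present once its predecessors have been executed. It suffices to show that $\varphi(P)$ executes every cycle of every run at $P$.

Call an own object *secured* if its owner ranks it above all foreign objects. By IR and lexicographic preferences, secured objects stay with their owners. The *cost* of a run is the number of its cycles other than loops at secured objects.

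Suppose that some run, at some profile, contains an unexecuted cycle, and let $c$ be the least cost of such a run. We may write this run as $(\sigma,C)$, where $C=(o_1,i_1,\dots,o_k,i_k,o_1)$ is its first unexecuted cycle. Since $C$ is not a loop at a secured object, $\sigma$ has cost less than $c$.

Fix $\sigma$ and $C$, and let $U$ be the set of objects remaining after $\sigma$. Consider the profiles at which $(\sigma,C)$ is a run, $\sigma$ has cost less than $c$, and $C$ is not executed. Choose one, $P$, that minimizes $\sum_i\ell_i$.

**Claim 1.** *Let $\sigma$ be a run of cost less than $c$ at $Q$. If $\varphi_i(Q)$ contains no acceptable foreign object of $U$, then it contains $\omega_i\cap U$.*

*Proof.* Since $\varphi(Q)$ executes $\sigma$, the set $\varphi_i(Q)\setminus U$ is what $\sigma$ gives to $i$. Let $i$ withhold $\omega_i\cap U$. The loops at these objects, followed by $\sigma$, form a run of cost less than $c$ at the new profile. So $i$ receives $\omega_i\cap U$ and $\varphi_i(Q)\setminus U$, which include all acceptable objects of $\varphi_i(Q)$. The claim follows from NCW. ∎

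Suppose $i=i_r$ does not receive $o_{r+1}$ at $P$. Then she has no acceptable foreign object below $o_{r+1}$. Otherwise, let her truncate at $z_i$ or drop $z_i$, according to which property $\varphi$ satisfies. This preserves the run, does not raise the cost of $\sigma$, and lowers $\ell_i$. Hence $C$ is executed. She receives the same objects outside $U$ as before, together with her best object in $U$, which is a profitable manipulation.

By Claim 1, $i_r$ therefore keeps $o_r$. It follows that $k\ge2$ and that her predecessor on $C$ does not receive $o_r$. Going around $C$, every $i_r$ keeps $o_r$ and has $z_{i_r}=o_{r+1}$. This contradicts IGE, which settles (b).

Under (c), give $i_1$ her expanded ranking. Then $\sigma$ is still a run of cost less than $c$. By Claim 1, each $i_r$ with $r\ge2$ receives $o_{r+1}$ or $o_r$. By EP, agent $i_1$ does not receive $o_2$, so by Claim 1 she receives one of $o_3,\dots,o_k,o_1$. This contradicts Lemma 2. ∎

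### A.4 Proof of Theorem 2

Among conflict profiles, choose $P$ to minimize $(\ell_1,\dots,\ell_n)$ lexicographically and then the number of non-lexicographic preferences. Write $\mu=\varphi(P)$ and $T_i=T_i(P)$. Let $W_i$ be the intersection of $T_i$ with $i$'s tail. Any profile obtained from $P$ by shortening a preference is not a conflict profile.

**Claim 2.** *Let $Q_i$ be lexicographic with $\ell_i>0$, and suppose that replacing it by its lexicographic truncation at $z_i$ gives no conflict. Then $\varphi_i(Q)$ agrees with $T_i(Q)$ above $z_i$ and does not strictly contain $T_i^-(Q)$. If it omits $z_i$, it equals $T_i^-(Q)$.*

*Proof.* TP gives $\varphi_i(Q)\ge T_i^-(Q)$ under the original ranking. EP gives the reverse inequality under the truncated ranking. The two rankings share the segment above $z_i$ and agree on $O\setminus\{z_i\}$. All three statements follow. ∎

**Claim 3.** *If $P_i$ is not lexicographic and $W_i\subseteq\mu_i$, then $\mu_i=T_i$.*

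*Proof.* In this case the domain is rich. Every agent $j$ has $|\mu_j|\le|\omega_j|$. If $\ell_j=0$, this follows from WELB. Otherwise, apply EP to the truncation at $z_j$ that is graded by $|X|$. Hence $\mu$ is balanced.

Let $H$ be a segment of $i$'s ranking. If $H$ ends above $z_i$, apply EP to the truncation at $z_i$ that is graded by $|X\cap H|$. This gives $|\mu_i\cap H|\le|T_i^-(P)\cap H|=|T_i\cap H|$. If $H$ contains the head, the same inequality holds because $T_i\setminus H\subseteq W_i\subseteq\mu_i$. Thus $T_i$ dominates $\mu_i$.

By the choice of $P$, agent $i$ obtains $T_i$ if she reports the lexicographic preference with her ranking. EP gives $\mu_i\,R_i\,T_i$, so $\mu_i=T_i$. ∎

**Claim 4.** *$W_i\subseteq\mu_i$ for every $i$.*

*Proof.* Otherwise, choose $w\in\bigcup_i(W_i\setminus\mu_i)$ that TTC assigns as late as possible, and let $w\in\mu_j$. Then $w$ is foreign to $j$, and $w\notin T_j$. By WELB, $w$ is in $j$'s head.

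By Lemma 1(i), every object of $W_j$ is assigned after $w$, so $W_j\subseteq\mu_j$. Claim 3 shows that $P_j$ is lexicographic, and Claim 2 then shows that $w=z_j$. But now $\mu_j$ strictly contains $T_j=T_j^-(P)$, contrary to Claim 2. ∎

By Claims 2–4, any agent $i$ with $T_i\not\subseteq\mu_i$ has a lexicographic preference and receives $(T_i\setminus\{z_i\})\cup\{e_i\}$. Such an agent exists. Her predecessor on the cycle that gives her $z_i$ misses $e_i$, and so is another such agent. Continuing, we find a TTC cycle $(o_1,i_1,\dots,o_k,i_k,o_1)$ of such agents, with $k\ge 2$, $z_{i_r}=o_{r+1}$, and $e_{i_r}=o_r$ for every $r$.

Label the cycle so that $i_1$ has the largest index. Let $P^+$ give her the lexicographic preference with her expanded ranking, and put $\nu=\varphi(P^+)$. For $r\ge2$, shortening $i_r$'s preference at $P^+$ produces a vector $(\ell_1,\dots,\ell_n)$ smaller than that of $P$, because $i_r<i_1$. By Claim 2, $\nu_{i_r}$ contains $o_{r+1}$ or $o_r$.

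Suppose $\nu_{i_1}$ contains none of $o_3,\dots,o_k$. By WELB it is acceptable under $P_{i_1}$, and the two rankings agree on such objects. EP gives $\mu_{i_1}\ge\nu_{i_1}$. Truncating $P^+_{i_1}$ at $o_2$ yields $T_{i_1}^-(P)=\mu_{i_1}$, so TP gives $\nu_{i_1}\ge\mu_{i_1}$. Thus $\nu_{i_1}=\mu_{i_1}$, which contains $o_1$. In either case, $\nu$ contradicts Lemma 2. ∎

### A.5 Proof of Theorem 3

Let $\varphi$ satisfy PAIR, IR, TP, and EP on $\mathcal R$, and suppose there is a conflict profile. Agent $i$ *deviates* at $P$ if $\varphi_i(P)\ne T_i(P)$.

**Lemma 3.** *Let the rankings of $P_i$ and $P'_i$ begin with the same proper segment $H$, in the same order. Let $f$ be a grading that depends only on $|X|$ and $X\cap H$. If $P'_i$ always prefers a bundle with higher $f$, then*
$$f(\varphi_i(P'_i,P_{-i}))\ge f(\varphi_i(P)).$$

*Proof.* Let $P''_i$ be the truncation of $P'_i$ at the first object outside $H$ that is graded by $f$. Its head is contained in $H$, so $P_i$ is an extension of $P''_i$. TP and then EP give
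$$f(\varphi_i(P'_i,P_{-i}))\ge f(\varphi_i(P''_i,P_{-i}))\ge f(\varphi_i(P)).\qquad∎$$

#### Step 1: Plain preferences

Fix a ranking and a balanced bundle $B$, called the *benchmark*. Give a bundle $X$

- grade 3 if it is balanced and $X>B$;
- grade 2 if it is any other balanced acceptable bundle;
- grade 1 if it is any other balanced bundle;
- grade 0 if it is unbalanced.

A preference graded in this way is *plain*. It is *simple* if $B$ is the lexicographically worst balanced bundle. Balanced bundles then come first, in lexicographic order. It is *cautious* if $B$ is the best balanced bundle, in which case no bundle has grade 3.

An agent with a plain preference has two properties. The first follows from IR, since $\omega_i$ has grade at least 2.

**(P1)** Her assignment is balanced. It is acceptable unless it exceeds her benchmark.

**(P2)** If $X$ and $Y$ are balanced, $Y$ is acceptable, and $Y>X$, then she prefers $Y$ to $X$.

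Choose an inclusion-minimal set $K\subseteq N$, possibly empty, such that some conflict profile has plain preferences outside $K$. Call a profile *admissible* if all preferences outside $K$ are plain.

Let $P$ be admissible and $q\in K$. By minimality of $K$, agent $q$ obtains $T_q(P)$ if she reports the simple preference with her ranking. Applying EP in both directions gives
$$\varphi_q(P)\,R_q\,T_q(P),\qquad\text{and}\qquad T_q(P)\ge\varphi_q(P)\ \text{ if }\varphi_q(P)\text{ is balanced}.\tag{1}$$

#### Step 2: Balancedness

**Claim 5.** *At every admissible profile, all assignments are balanced.*

*Proof.* Consider distinct agents $q_1,\dots,q_r\in K$, where $r\ge0$. Put $F_1=\emptyset$ and $F_h=\omega_{q_{h-1}}$ for $h\ge2$. Let $f_h$ equal 2 on balanced bundles that meet $F_h$, 1 on unbalanced bundles, and 0 otherwise, with balancedness referring to $q_h$.

The sequence is a *chain* at an admissible profile if, for every $h$:

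- the ranking of $q_h$ begins with $F_h$;
- her preference is graded by $f_h$;
- all her acceptable objects are owned by members of the sequence.

By (1), $q_h$ receives a bundle of grade 2 if and only if her TTC bundle meets $F_h$.

Suppose the claim fails. Among admissible profiles with an unbalanced assignment, consider chains of the greatest possible length $r$.

*Every agent with an unbalanced assignment belongs to such a chain.* Suppose $q$ does not. By (P1), $q\in K$. Give her a ranking that begins with $F_{r+1}$ and then $\omega_q$, graded by $f_{r+1}$.

Consider the truncation of this preference that ranks $\omega_q$ first and prefers all unbalanced bundles to all balanced ones. Its head is empty, so EP gives it an unbalanced bundle. By TP, the new preference receives grade at least 1. Chain members trade only with one another in TTC, so $q$'s TTC bundle does not meet $F_{r+1}$. Her assignment is therefore unbalanced, and we have a longer chain, a contradiction.

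Now choose the profile and the chain of length $r$ to minimize the first index $g$ with an unbalanced assignment. At least two assignments are unbalanced, so $g<r$. Let $q_g$ instead rank $F_g$ first, in the same order, then $\omega_{q_r}$, then $\omega_{q_g}$, with her preference still graded by $f_g$. The sequence is still a chain. By Lemma 3, applied in both directions, her assignment remains unbalanced. Hence her TTC bundle does not meet $F_g$.

As long as an object of $F_g$ remains, $q_g$ points into $F_g$ and so is on no cycle. Then $q_{g+1}$, who points into $\omega_{q_g}$, is on no cycle either, and likewise for $q_{g+2},\dots,q_r$. Once $F_g$ is exhausted, the agents $q_g,q_r,q_{r-1},\dots,q_{g+1}$ form a cycle.

Thus each $q_h$ with $h>g$ has a TTC bundle that meets $F_h$, and her assignment under $\varphi$ is balanced. So are the assignments of earlier members and of nonmembers, by the choice of $g$ and $r$. Only $q_g$ is unbalanced, which is impossible. ∎

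#### Step 3: The agents in $K$

A *mark* for $q\in K$ is a triple $(H,G,S)$. Here $H$ is a proper segment of some ranking, taken with its order, $G$ is a segment contained in $H$, and $S\subseteq G$. A preference *fits* the mark if its ranking begins with $H$ and it is graded as follows:

- grade 2 if $X\cap H>S$;
- grade 1 if $X\cap H\le S$ and $|X\cap G|>|S|$;
- grade 0 otherwise.

A marked agent has *weight* $\sum_{x\in S}2^{-\operatorname{rank}(x)}<1$. An unmarked member of $K$ has weight 1.

Consider all admissible conflict profiles, together with marks for some members of $K$ that their preferences fit. Choose the marks to minimize total weight and then to maximize $\sum|H|$. Fix these marks $(H_q,G_q,S_q)$. Let $\mathcal A$ be the set of admissible profiles that fit them.

**Claim 6.** *Let $q\in K$ deviate at $P\in\mathcal A$.*

(a) *She is marked, $T_q(P)\cap H_q=S_q$, and $|\varphi_q(P)\cap H_q|>|S_q|$.*

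(b) *If the object immediately after $H_q$ in her ranking is foreign, then it belongs to $T_q(P)$.*

*Proof.* Write $X=\varphi_q(P)$ and $Y=T_q(P)$. By (1) and Claim 5, she prefers $X$ to $Y$, although $Y>X$.

We use the following observation three times. Give $q$ a new mark, and a fitting preference with her present ranking, such that $Y$ has grade 0 and $X$ has positive grade. By EP, she still deviates. So the new mark cannot improve on the chosen one.

Suppose $q$ is unmarked. Since $Y$ does not dominate $X$, some segment $G$ satisfies $|X\cap G|>|Y\cap G|$. This segment omits an object of the acceptable bundle $Y$, so it is proper. The mark $(G,G,Y\cap G)$ lowers total weight, a contradiction.

So she has a mark $(H,G,S)$. The grade of $X$ exceeds that of $Y$. It is not 2, since $Y>X$ would then give $Y$ grade 2 as well. Hence
$$Y\cap H\le S\qquad\text{and}\qquad|Y\cap G|\le|S|<|X\cap G|.$$
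If $Y\cap H<S$, then $Y\cap G<S$, and the mark $(G,G,Y\cap G)$ again lowers total weight. This proves (a).

Finally, if the next object $w$ is foreign and $w\notin Y$, then the mark $(H\cup\{w\},G,S)$ has the same weight and a longer segment. This proves (b). ∎

#### Step 4: The agents outside $K$

Let $d_t$ be the number of agents outside $K$ who point to a foreign object at step $t$ of TTC, with $d_t=0$ after termination. Call $i\notin K$ *prepared* if two conditions hold: her benchmark is her TTC bundle, and, within her tail, the objects outside that bundle precede those inside it.

Choose a conflict profile $P\in\mathcal A$ that minimizes, in this order:

1. the sequence $(d_1,d_2,\dots)$, lexicographically;
2. $\sum_{i\notin K}\ell_i$;
3. the number of unprepared agents outside $K$.

This profile is fixed for the rest of the proof. Write $\mu=\varphi(P)$ and $T_i=T_i(P)$.

**Claim 7.** *Let $i\notin K$ and $z_i\in T_i$. Let $Q\in\mathcal A$ satisfy $Q_i=P_i$ and have the same pointers as $P$ through the step at which $z_i$ is assigned.*

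(a) *Replacing $Q_i$ by a plain preference that shortens it gives no conflict.*

(b) *Either $z_i\in\varphi_i(Q)$ or $\varphi_i(Q)=T_i^-(Q)$. In the latter case, $e_i\in\varphi_i(Q)$.*

*Proof.* By Lemma 1(iv), the replacement produces a sequence $(d_t)$ smaller than that of $P$. This proves (a).

For (b), use the simple truncation at $z_i$, which receives $T_i^-(Q)$. TP and (P2) give $\varphi_i(Q)\ge T_i^-(Q)$. EP gives the reverse inequality under the truncated ranking. If $z_i\notin\varphi_i(Q)$, the two rankings compare these bundles alike, so the bundles are equal. ∎

**Claim 8.** *Let $i\notin K$ deviate at $P$. Then she is prepared. Moreover, either $\mu_i>T_i$, or $z_i\in T_i$ and $\mu_i=(T_i\setminus\{z_i\})\cup\{e_i\}$.*

*Proof.* Suppose she is unprepared. Move the objects of her tail that are outside $T_i$ to the front of the tail, and give her the plain preference with benchmark $T_i$. No pointer changes, because those objects are assigned before she first points into her tail. By the choice of $P$, she now receives $T_i$.

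The old and new preferences have the same head, so each is an extension of the other. By EP and (P2), $\mu_i>T_i$ under the old ranking. The best object in $\mu_i\triangle T_i$ lies above some object of $T_i$, by balancedness. It therefore belongs to the head, or to the part of the tail outside $T_i$. In both cases $\mu_i>T_i$ under the new ranking too. The new preference thus prefers $\mu_i$ to $T_i$, contrary to EP. So she is prepared.

Now suppose $T_i>\mu_i$, and let $x\in T_i$ be the best object in $\mu_i\triangle T_i$. By (P1), $\mu_i$ is acceptable.

Suppose $x$ is above $z_i$, and replace $P_i$ by a plain truncation at $z_i$. This either lowers $(d_t)$, or leaves it unchanged and lowers $\ell_i$. She therefore receives $T_i^-(P)>\mu_i$, contrary to TP and (P2).

Suppose $x$ is in her tail. Since she is prepared, every acceptable object below $x$ belongs to $T_i$. Then $\mu_i\subsetneq T_i$, contrary to balancedness.

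Hence $x=z_i$, and Claim 7(b) with $Q=P$ completes the proof. ∎

Call an agent who deviates at $P$ a *gainer* if she belongs to $K$ or has $\mu_i>T_i$. Call her a *loser* otherwise. By Claim 8, a loser receives $e_i$ in place of $z_i$ and otherwise has her TTC bundle.

#### Step 5: There are no gainers

For a gainer $p\in K$, the segment $H_p$ is given by her mark. For a gainer $p\notin K$, let $H_p$ end with the best object in $\mu_p\triangle T_p$. In both cases,
$$|\mu_p\cap H_p|>|T_p\cap H_p|,\tag{2}$$
and consequently $H_p$ is proper. Let $t_p$ be the last step of TTC at $P$ at which an object of $H_p$ is assigned.

A *variant* for $p$ is a preference whose ranking begins with $H_p$, in the same order, and which fits her mark if $p\in K$ and is simple if $p\notin K$. Switching to a variant keeps the profile in $\mathcal A$ and leaves steps $1,\dots,t_p$ unchanged.

It also leaves the part of her assignment in $H_p$ unchanged. For $p\in K$, this holds at every profile in $\mathcal A$. Apply Lemma 3 in both directions, with $f$ comparing first the grade and then $X\cap H_p$ lexicographically.

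For $p\notin K$, first replace $P_p$ by the simple preference with the same ranking, and let $X$ be her new assignment. EP gives $X\ge\mu_p>T_p$. Since she is prepared, both $X$ and $\mu_p$ have grade 3 under $P_p$, so EP also gives $\mu_p\ge X$. Thus $X=\mu_p$. Now apply Lemma 3 in both directions, with $f$ comparing first balancedness and then $X\cap H_p$ lexicographically.

Suppose there is a gainer. Choose one, $p$, with the smallest value of $t_p$, and put $t=t_p$. Let $\mathcal V$ be the set of profiles obtained from $P$ by giving $p$ a variant.

**Claim 9.** *Some $q\in K\setminus\{p\}$ deviates at $P$ and at every profile in $\mathcal V$.*

*Proof.* Let $A=\mu_p\cap H_p$. Agent $p$ holds $A$ at $P$ and throughout $\mathcal V$. All objects of $A$ are assigned by step $t$, and $p$ is on exactly $|T_p\cap H_p|$ of the cycles executed by then. By (2), one of these cycles either contains an object of $A$ and omits $p$, or contains at least two objects of $A$.

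Cut this cycle at the objects of $A$. One of the resulting paths omits $p$. Write it as
$$o_1,i_1,o_2,\dots,i_m,o_{m+1},\qquad o_1,o_{m+1}\in A,$$
where possibly $o_1=o_{m+1}$.

At $\mu$, agent $i_m$ misses $o_{m+1}$. Suppose an agent $i_r\notin K$ misses $o_{r+1}$. She is not a gainer: otherwise $t_{i_r}\ge t$ would give $o_{r+1}\in T_{i_r}\cap H_{i_r}\subseteq\mu_{i_r}$. So she is a loser with $z_{i_r}=o_{r+1}$, and she holds $o_r$. Since $p$ holds $o_1$, we have $r>1$, and $i_{r-1}$ misses $o_r$.

Moving backward in this way, we reach an agent $q=i_s\in K$ who misses $o_{s+1}$. All of $i_{s+1},\dots,i_m$ are losers with $z_{i_r}=o_{r+1}$.

At any $Q\in\mathcal V$, agent $p$ still holds $o_{m+1}$. Applying Claim 7(b) successively to $i_m,\dots,i_{s+1}$ shows that $q$ still misses $o_{s+1}$. This object belongs to $T_q(Q)$, so she deviates. ∎

In particular, $q$ is a gainer, so $t_q\ge t$. By Claim 6(a),
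$$T_q(Q)\cap H_q=S_q\quad\text{for every }Q\in\mathcal V,\qquad\text{and}\qquad|S_q|<|\omega_q|.\tag{3}$$

By (2), some own object $w$ of $p$ remains after step $t$. We show that $w\in H_q$.

Suppose not. Give $p$ a variant that ranks $w$ immediately after $H_p$. Then give $q$ a variant that ranks $w$ immediately after $H_q$. The second change affects neither her assignment nor her TTC bundle within $H_q$, so she still deviates. By Claim 6(b), TTC gives her $w$. But $t_q\ge t$, so steps $1,\dots,t$ are unchanged, and $p$ receives $w$ through a loop at step $t+1$. This is a contradiction.

Starting after step $t$, execute cycles that omit $p$ until there are none. This process does not depend on $p$'s variant, and by Lemma 1(ii) it can be continued to the TTC allocation of any $Q\in\mathcal V$.

Since $w\in H_q$ remains throughout, $q$ has so far received only objects of $H_q$. By (3), she has received fewer than $|\omega_q|$ objects, so some own object $v$ of hers remains. Her best remaining object $y$ belongs to $H_q$. Every path of pointers leads to $p$, since no cycle omits her. Neither $v$ nor $y$ is in $H_p$, which has been exhausted.

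If $p$'s variant ranks $v$ immediately after $H_p$, a cycle forms in which $q$ receives $y$. If it ranks $y$ there, a cycle forms in which $p$ receives $y$. So $T_q(Q)\cap H_q$ is not constant on $\mathcal V$, contrary to (3). There are therefore no gainers.

#### Step 6: There are no losers

Every agent who deviates at $P$ is now a loser, and there is at least one. A loser $i$ holds $e_i$, so her predecessor on the cycle that gives her $z_i$ misses that object and is also a loser. We thus find a TTC cycle $(o_1,i_1,\dots,o_k,i_k,o_1)$ of losers, with $k\ge2$, $z_{i_r}=o_{r+1}$, and $e_{i_r}=o_r$ for every $r$.

Let $P^+\in\mathcal A$ give $i_1$ the cautious preference with her expanded ranking, and put $\nu=\varphi(P^+)$. By Claim 7(b), each $i_r$ with $r\ge2$ receives $o_{r+1}$ or $o_r$.

Suppose $\nu_{i_1}$ contains none of $o_3,\dots,o_k$. By (P1), it is then balanced and acceptable under $P_{i_1}$, and the two rankings agree on such objects. EP and (P2) give $\mu_{i_1}\ge\nu_{i_1}$. By Claim 7(a) with $Q=P$, a plain truncation of $P^+_{i_1}$ at $o_2$ yields $T_{i_1}^-(P)=\mu_{i_1}$. So TP and (P2) give $\nu_{i_1}\ge\mu_{i_1}$. Hence $\nu_{i_1}=\mu_{i_1}$, which contains $o_1$.

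In either case, $\nu$ contradicts Lemma 2. There is therefore no conflict profile. ∎

## Appendix B. Examples

**Example 1** (The rules in Table 1). The no-trade rule and the balanced serial dictatorship are Examples 5 and 6 of CF. Both satisfy SP. The rule in their Example 10 satisfies IGE, IR, WELB, and TP and differs from TTC, so it violates EP by Theorem 3.

In their Example 7, $\omega=(\{a,b\},\{c\})$. The rule is TTC, except that it selects $(\{a,c\},\{b\})$ when the rankings are $c,a,b$ and $a,b,c$. It satisfies IGE, IR, and WELB, and violates TP.

To check EP, it suffices to consider extensions that enter or leave the exceptional case. Agent 2's exceptional ranking has no extension with a different ranking. In every other such case, the truthful report already gives the agent her best balanced bundle. ◇

**Example 2** (On $\mathcal L$, the properties PAIR, IR, TP, and EP do not suffice). Let $\omega=(\{a,b\},\{c\})$. Select $(\{c\},\{a,b\})$ if $c$ is ranked first by agent 1 but not by agent 2. Follow TTC otherwise. This rule satisfies IGE and IR.

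When agent 1 ranks $c$ first, agent 2 receives the better of $\{c\}$ and $\{a,b\}$, the only bundles available to her. A truncation or extension by agent 1 enters or leaves the exceptional case only by exchanging a ranking with $c$ first for one with $c$ last. She then obtains the worse of $\{c\}$ and $\{a,b\}$. Hence TP and EP hold.

NCW fails. At the rankings $c,a,b$ and $a,b,c$, agent 1 obtains $\{b,c\}$ by withholding $b$. ◇

**Example 3** (EP cannot be confined to reports that preserve the order of foreign objects). Six agents $1,2,3,1',2',3'$ own one object each, with indices taken modulo 3. Fix orders on foreign objects such that the order of agent $i$ begins with $o_{i+1},o_{i'}$ and the order of agent $i'$ begins with $o_i$.

Follow TTC unless all agents report these orders and each has an acceptable foreign object. In that case:

- agents $i$ and $i'$ swap if $o_{i'}$ is acceptable to $i$;
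- the other unprimed agents keep their objects;
- the other primed agents run TTC among themselves.

The rule satisfies IR and WELB, and no agent gains by moving her own object within her ranking. It differs from TTC because it does not execute the cycle of agents $1,2,3$.

It is also pair efficient. In the exceptional case, agent $i$ prefers only $o_{i+1}$ to her assignment. The holder of that object either ranks it first or prefers only $o_{i+2}$, which $i$ does not hold. Primed agents who swapped have their best objects, and the others have no improving swap among themselves. ◇
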